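\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks \numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title[On the uniqueness of the tetrahedral monopole]
{On the uniqueness of the tetrahedrally symmetric monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden and Enolski showed that an $SU(2)$ BPS monopole with spectral curve
$\eta^3+\chi(\zeta^6+b\zeta^3-1)=0$ must be tetrahedrally symmetric. Their
argument rests on the period matrix and theta function of this genus $4$
curve. We give a short proof from Nahm's equations. In Toda variables one
ratio tends to $1$ at both poles, and the second derivative test shows that it
is constant. A line of algebra then gives $b$, and a beta integral gives
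$\chi$. The only result on monopoles that we assume is Hitchin's
correspondence with Nahm data and spectral curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole is a finite energy solution on $\mathbb{R}^3$ of the
Bogomolny equation $*F=D\Phi$, with $|\Phi|\to1$ at infinity. Nahm
\cite{nahm82} described monopoles by a system of ordinary differential
equations for three matrices. Hitchin \cite{hitchin82,hitchin83} described
them by a spectral curve in $T\PP^1$, and proved that the descriptions are
equivalent. The conditions that single out spectral curves are transcendental,
and it is usually hard to decide whether a given curve meets them.

This paper concerns the charge three curves
\begin{equation}\label{curve}
\eta^3+\chi(\zeta^6+b\zeta^3-1)=0,\qquad \chi,b\in\mathbb{R}.
\end{equation}
In a suitable orientation the tetrahedral monopole of Hitchin, Manton and
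Murray \cite{hmm95} has a curve of this form. Braden and Enolski
\cite{bren06} found countably many members of the family that satisfy the
period constraints of Ercolani and Sinha \cite{es89}. They conjectured in
\cite{bren07}, and proved in \cite{bren09}, that Hitchin's remaining
condition, the vanishing of a family of cohomology groups, leaves only the
tetrahedral monopole. Their proof passes from theta functions of genus $4$ to
genus $2$ by the Fay--Accola factorization, then to genus $1$ by Humbert's
reduction, and ends with a study of the real zeros of the resulting elliptic
functions. The result has since been used in the classification of symmetric
charge three monopoles \cite{bdh23}, and we know of no other proof. We shall
prove it, together with its converse, in the following form.

\begin{theorem}\label{mainthm}
The curve \eqref{curve} is the spectral curve of a BPS monopole if and only if
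\begin{equation}\label{values}
b=\pm5\sqrt2,\qquad \chi^{\frac13}=\pm\kappa,\qquad\text{where}\quad
\kappa=\frac16\,\frac{\Gamma(\frac16)\Gamma(\frac13)}{2^{\frac16}\,\pi^{\frac12}},
\end{equation}
the two signs being independent. These monopoles are tetrahedrally symmetric
and are rotations of one another.
\end{theorem}

The value recorded in \cite{bren09} is $\chi^{1/3}=-\kappa$. The sign is a
choice of orientation, since a half-turn reverses it.

We work with Nahm's equations throughout. Their reduction to the affine Toda
equations under cyclic symmetry is due to Sutcliffe \cite{sut96} and Braden
\cite{braden11}; the latter also credits an unpublished note of Hitchin for
charge three. The work closest to ours is \cite[\S3]{sut97}. There Sutcliffe
imposes algebraic relations on the Toda variables as an ansatz, and from them
recovers the tetrahedral curve. The new step here, Proposition~\ref{rigid}, is
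that the poles of the Nahm data force these relations. It is proved by a
maximum principle in one variable. Maximum principles for ratios of Toda
variables are familiar from the theory of cyclic Higgs bundles \cite{daili},
though we need no result from that theory.

In section 2 we recall Hitchin's theorem and put the Nahm data in Toda form.
Section 3 contains the maximum principle, and section 4 deduces
Theorem~\ref{mainthm}. Section 5 comments on the scope of the argument.

\section{The Nahm Data and its Constraints}

\subsection{Nahm data}
Nahm data of charge three consist of $3\times3$ matrices
$T_1(s),T_2(s),T_3(s)$, analytic for $s\in(0,2)$, subject to the following
conditions. A dot denotes $d/ds$.
\begin{description}
\item[N1] $\dot T_1=[T_2,T_3]$, $\dot T_2=[T_3,T_1]$, $\dot T_3=[T_1,T_2]$.
\item[N2] The $T_i$ have simple poles at $s=0$ and $s=2$, and at each pole the
residues define an irreducible representation of $su(2)$.
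\item[N3] $T_i^\dagger=-T_i$, and $T_i(2-s)=T_i(s)^t$ in some orthonormal
basis.
\end{description}
Put $X=T_1+iT_2$ and $H=-2iT_3$, so that $H$ is Hermitian, and let
\[
A(\zeta)=X+H\zeta-X^\dagger\zeta^2 .
\]
Then \textbf{N1} reads
\begin{equation}\label{nahm}
\dot X=\tfrac12[X,H],\qquad \dot H=[X^\dagger,X],
\end{equation}
and it implies that $\det(\eta+A(\zeta))$ is independent of $s$. We shall use
the following standard result.

\begin{theorem}[\bf Hitchin \cite{hitchin82,hitchin83}]\label{hitchin}
The spectral curves of charge three monopoles are exactly the curves
$\det(\eta+A(\zeta))=0$ arising from Nahm data. Such a curve has no multiple
components. It determines the monopole up to gauge equivalence, and the Nahm
data up to conjugation by a constant unitary matrix.
\end{theorem}

Rotations of $\mathbb{R}^3$ act on the vector $(T_1,T_2,T_3)$ and preserve
\textbf{N1}--\textbf{N3}. The half-turns about the third and first axes
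replace $A(\zeta)$ by $-A(-\zeta)$ and $\zeta^2A(-1/\zeta)$ respectively. They
therefore act on the family \eqref{curve} by
\begin{equation}\label{halfturns}
(\chi,b)\mapsto(-\chi,-b),\qquad (\chi,b)\mapsto(-\chi,b).
\end{equation}
Since $\eta^3=0$ is a multiple curve, a monopole has $\chi\ne0$. By
\eqref{halfturns} it is enough to treat $\chi<0$.

\subsection{The Toda form}
Consider matrices
\begin{equation}\label{form}
X=\begin{pmatrix}0&a_3&0\\0&0&a_1\\a_2&0&0\end{pmatrix},\qquad
H=\begin{pmatrix}h_1&0&0\\0&h_2&0\\0&0&h_3\end{pmatrix}
\end{equation}
with real entries. With indices taken modulo $3$, equations \eqref{nahm}
become the Toda equations
\begin{equation}\label{toda}
\dot a_j=\tfrac12(h_{j-1}-h_{j+1})\,a_j,\qquad \dot h_j=a_{j+1}^2-a_{j-1}^2 .
\end{equation}
Expanding the determinant gives
\[
\det(\eta+A(\zeta))=\prod_{j}(\eta+h_j\zeta)
+\zeta^2\sum_j a_j^2(\eta+h_j\zeta)-a_1a_2a_3(\zeta^6-1).
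\]
The curve thus has the shape \eqref{curve} when the coefficients of
$\eta^2\zeta$ and $\eta\zeta^2$ vanish, that is, when
\begin{equation}\label{energy}
h_1+h_2+h_3=0,\qquad h_1^2+h_1h_2+h_2^2=a_1^2+a_2^2+a_3^2 .
\end{equation}
Its parameters are then
\begin{equation}\label{params}
\chi=-a_1a_2a_3,\qquad \chi b=h_1h_2h_3+h_1a_1^2+h_2a_2^2+h_3a_3^2 .
\end{equation}
The first part of the next lemma is the charge three case of the reduction in
\cite[\S3]{braden11}. We include its short proof.

\begin{lemma}\label{reduction}
Suppose that \eqref{curve}, with $\chi<0$, is the curve of a monopole. In a
suitable orthonormal basis its Nahm data have the form \eqref{form} with all
$a_j>0$. The basis may be chosen so that
\begin{equation}\label{ends}
a_3\to\infty\quad\text{and}\quad\frac{a_1+a_2}{a_3}\to1
\qquad\text{as $s\to0$ and as $s\to2$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=e^{2\pi i/3}$. The curve is invariant under
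$(\zeta,\eta)\mapsto(\rho\zeta,\rho\eta)$, so the rotated data $(\rho X,H)$
have the same curve as $(X,H)$. By Theorem~\ref{hitchin} there is a constant
unitary matrix $g$ with
\[
gXg^{-1}=\rho X,\qquad gHg^{-1}=H .
\]
The matrix $X$ is invertible, because $\det X=-\chi$, and it carries the
$\lambda$-eigenspace of $g$ into the $\rho\lambda$-eigenspace. Hence $g$ has
three distinct eigenvalues $\rho^2\lambda,\rho\lambda,\lambda$. In a
corresponding orthonormal eigenbasis $X$ and $H$ have the form \eqref{form},
with $h_j$ real and $a_j$ complex. The first equation of \eqref{toda} still
holds, and shows that each $a_j$ has constant argument. As
$a_1a_2a_3=-\chi>0$, multiplying the basis vectors by constant phases makes
every $a_j$ positive.

At a pole $s_0\in\{0,2\}$ the residues $R_i$ of the $T_i$ satisfy
$[R_2,R_3]=-R_1$ and its cyclic permutations. By \textbf{N2} they are
unitarily equivalent to $iJ_1,iJ_2,iJ_3$, where the $J_i$ are the usual spin
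one matrices. The residue of $X$ therefore has the singular values of
$J_1+iJ_2$, namely $\sqrt2,\sqrt2,0$. The singular values of $X$ are the
$a_j$, so
\[
|s-s_0|\,(a_1,a_2,a_3)\longrightarrow
\text{a permutation of }(\sqrt2,\sqrt2,0)\qquad\text{as }s\to s_0 .
\]
There are three indices and only two poles, so some index has the limit
$\sqrt2$ at both. A cyclic permutation of the basis makes this index $3$, and
\eqref{ends} follows.
\end{proof}

\section{The Maximum Principle}

We now show that the ratio in \eqref{ends} is constant.

\begin{proposition}\label{rigid}
Let $a_j>0$ and $h_j$ satisfy \eqref{toda}, \eqref{energy} and \eqref{ends} on
$(0,2)$. Then
\begin{equation}\label{relations}
a_3=a_1+a_2,\qquad (h_1,h_2,h_3)=k\,(a_1,a_2,-a_3),
\end{equation}
where $k$ is one of the constants $\pm\sqrt2$.
\end{proposition}

\begin{proof}
Put $x=a_1/a_3$, $y=a_2/a_3$ and $G=x+y$. From \eqref{toda} and
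$h_1+h_2+h_3=0$ we have
\begin{equation}\label{xy}
\dot x=-\tfrac32h_2x,\qquad \dot y=\tfrac32h_1y ,
\end{equation}
and so
\begin{align*}
\dot G&=\tfrac32(h_1y-h_2x),\\
\ddot G&=\tfrac32\left[(a_2^2-a_3^2)y+(a_1^2-a_3^2)x
+\tfrac32(h_1^2y+h_2^2x)\right].
\end{align*}
Consider a point where $\dot G=0$. There $h_1=ka_1$ and $h_2=ka_2$ for some
real number $k$, whence
\begin{equation}\label{second}
\ddot G=\tfrac32\,G\left[a_1^2-a_1a_2+a_2^2-a_3^2+\tfrac32k^2a_1a_2\right].
\end{equation}
By \eqref{energy} we also have $a_3^2=k^2(a_1^2+a_1a_2+a_2^2)-a_1^2-a_2^2$.
Substituting this in $(a_1+a_2)^2-a_3^2$ and in \eqref{second} gives
\begin{align}
a_3^2\,(G^2-1)&=(2-k^2)\,(a_1^2+a_1a_2+a_2^2),\label{keya}\\
\ddot G&=\tfrac32\,G\,(2-k^2)\,(a_1^2-\tfrac12a_1a_2+a_2^2).\label{keyb}
\end{align}
Both quadratic forms are positive, as is $G$. Thus at every critical point
$\ddot G$ and $G-1$ have the same sign, that of $2-k^2$. It follows that $G$
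has no local maximum greater than $1$ and no local minimum less than $1$.
Since $G\to1$ at both ends of the interval, $G\equiv1$.

Every point is now critical, and \eqref{keya} gives $k^2=2$ everywhere. Being
continuous, $k=h_1/a_1$ is constant. Finally $h_3=-h_1-h_2=-ka_3$.
\end{proof}

\section{The Tetrahedral Curve}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\emph{The values of $b$ and $\chi$.}
Let \eqref{curve} be the curve of a monopole, with $\chi<0$. By
Lemma~\ref{reduction} and Proposition~\ref{rigid} the relations
\eqref{relations} hold. Since $a_3=a_1+a_2$ we have
$a_1^3+a_2^3-a_3^3=-3a_1a_2a_3$, and \eqref{params} becomes
$\chi b=(k^3+3k)\chi$. Hence
\begin{equation}\label{bvalue}
b=k^3+3k=\pm5\sqrt2 .
\end{equation}
Next, $x=1-y$ and $a_3^3\,y(1-y)=|\chi|$, so \eqref{xy} gives
\[
\dot y=\tfrac32\,k\,a_3\,y(1-y)
=\tfrac32\,k\,|\chi|^{\frac13}\,\bigl(y(1-y)\bigr)^{\frac23}.
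\]
Thus $y$ is strictly monotone. As $a_3\to\infty$ at both ends, $y(1-y)\to0$
there, and so $y$ maps $(0,2)$ onto $(0,1)$. Separating variables,
\begin{equation}\label{beta}
3\sqrt2\,|\chi|^{\frac13}=\int_0^1\frac{dy}{\bigl(y(1-y)\bigr)^{2/3}}
=\frac{\Gamma(\frac13)^2}{\Gamma(\frac23)}=3\sqrt2\,\kappa .
\end{equation}
The last equality is the duplication formula
$\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\pi^{1/2}\,\Gamma(\frac13)$. Together
with \eqref{halfturns} this shows that \eqref{values} is necessary.

\smallskip
\emph{The symmetry.}
The oriented lines through a point $\mathbf{p}\in\mathbb{R}^3$ form the
section $\eta=q_{\mathbf p}(\zeta)$ of $T\PP^1$, where
$q_{\mathbf p}=(p_1+ip_2)-2p_3\zeta-(p_1-ip_2)\zeta^2$ (see
\cite[\S3]{hmm95}). A rotation $R$ acts linearly on the fibres of $T\PP^1$ and
carries $q_{\mathbf p}$ to $q_{R\mathbf p}$. For $j=1,2,3$ take
\[
\mathbf p_j=\left(\cos\tfrac{2\pi j}3,\ \sin\tfrac{2\pi j}3,\ \tfrac k2\right),
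\qquad q_j:=q_{\mathbf p_j}=\rho^j-k\zeta-\rho^{-j}\zeta^2 .
\]
Then $q_1q_2q_3=1-(k^3+3k)\zeta^3-\zeta^6$, so by \eqref{bvalue} our curve is
$\eta^3=\chi\,q_1q_2q_3$. The $\mathbf p_j$ have equal length, and $k^2=2$ says
precisely that they are mutually orthogonal. The rotations that permute them
cyclically, or reverse two of them, generate a tetrahedral group. This group
preserves the product $q_1q_2q_3$. It therefore preserves the curve and, by
Theorem~\ref{hitchin}, the monopole.

\smallskip
\emph{Existence.}
This is known from \cite{hmm95,sut97}, but is quickly checked. Put
$c=\kappa/\sqrt2$ and let
\[
\dot u=cv^2,\qquad \dot v=-cu^2,\qquad u(0)=0,\quad v(0)=1 .
\]
(Up to the scale of $s$ these are Dixon's elliptic functions.) Then
$u^3+v^3=1$, and $\int_0^1(1-u^3)^{-2/3}du=2c$ by the integral in
\eqref{beta}. So $u$ and $v$ are analytic on $[0,2]$, positive on $(0,2)$, and
reach $(u,v)=(1,0)$ at $s=2$. Their zeros at the endpoints are simple, and
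$u(2-s)=v(s)$ by uniqueness of solutions. Set
\[
a_1=\frac{\kappa v^2}{u},\qquad a_2=\frac{\kappa u^2}{v},\qquad
a_3=a_1+a_2=\frac{\kappa}{uv},
\]
and define the $h_j$ by \eqref{relations} with $k=\sqrt2$. Differentiation
gives $\sqrt2\,\dot a_1=-a_1(a_1+2a_2)$ and $\sqrt2\,\dot a_2=a_2(2a_1+a_2)$.
Under \eqref{relations} these two equations imply all of \eqref{toda}, so
\textbf{N1} holds.

At each end exactly two of the $a_j$ have a pole, and it is simple, so the
residue of $X$ has nonzero square. In a reducible three-dimensional
representation that square would vanish. This gives \textbf{N2}. If $\Pi$ is
the matrix interchanging the first two basis vectors, then
$T_i(2-s)=\Pi\,T_i(s)^t\,\Pi$. The matrix $U=\frac{1+i}2+\frac{1-i}2\Pi$ is
symmetric and unitary with $U^2=\Pi$, so the matrices $U^{-1}T_iU$ have the
transposition symmetry required by \textbf{N3}.

These Nahm data satisfy \eqref{energy}, and by \eqref{params} their curve is
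\eqref{curve} with $\chi=-\kappa^3$ and $b=5\sqrt2$. The half-turns
\eqref{halfturns} yield the other three choices of sign.
\end{proof}

\section{Discussion}

On the spectral curve, Hitchin's conditions ask where a real line in the
Jacobian meets the theta divisor. For Nahm data they say that the solution has
the prescribed poles at $s=0,2$ and none in between. The absence of interior
poles is what lets the maximum principle act on the whole interval, and it is
why the candidate curves of \cite{bren06} never have to be listed. For the
same reason our argument does not count the poles of the solutions that fail
to be monopoles. It leaves untouched the further conjecture of \cite{bren09}
on the exact number of intersections with the theta divisor.

The calculation also applies to the larger family
$\eta^3+\alpha\eta\zeta^2+\chi(\zeta^6+b\zeta^3-1)=0$, $\chi<0$, studied in
\cite{bde11}. Lemma~\ref{reduction} is unchanged, while $\alpha$ is added to
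the left-hand side of the second equation in \eqref{energy}. At a critical
point of $G$, equation \eqref{second} then becomes
\[
\ddot G=\frac{3G}{2}\cdot
\frac{(a_1^2-\frac12a_1a_2+a_2^2)\,a_3^2\,(G^2-1)-\frac32\,\alpha\,a_1a_2}
{a_1^2+a_1a_2+a_2^2}.
\]
If $\alpha>0$ this excludes an interior minimum with $G\le1$, and if
$\alpha<0$ it excludes an interior maximum with $G\ge1$. So for every monopole
in this family $a_1+a_2-a_3$ has the sign of $\alpha$ throughout $(0,2)$. The
tetrahedral monopole is the case of equality.

\end{document}
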